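# A short proof of Chan's simultaneous desingularization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that a Calabi–Yau 3-fold and a special Lagrangian submanifold with the same conical singular points can be desingularized together. We give a short proof of the full theorem. The nonlinear terms of the special Lagrangian equations have explicit primitives. Applying Hodge projections to these primitives turns the equations into "identity plus contraction", with constants that depend only on local geometry.

## 1. Introduction

Joyce [J2] desingularized special Lagrangian (SL) submanifolds with conical singularities in a fixed smooth Calabi–Yau manifold. Chan [C1] desingularized Calabi–Yau 3-folds with conical singularities. He then proved that the two operations can be done together [C2, Theorem 9.1]. That result is Theorem 1 below.

Chan's proof is the only one I know. Beyond the construction of the ambient 3-folds, it needs four ingredients.

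1. Joyce's analytic existence theorem for SL submanifolds, with a uniform Sobolev inequality on the glued Lagrangians [J2, Theorems 5.3, 6.8, 6.12].
2. Compatible Weinstein neighbourhoods of the singular, the asymptotically conical and the glued Lagrangians.
3. A second run of the ambient $G_2$ iteration, in weighted norms [C2, Theorems 8.2, 8.3].
4. A uniform Sobolev inequality for ambient 1-forms, based on Lockhart–McOwen theory [C2, 8.5–8.7].

Pacini [P1, P2] streamlined SL gluing in $\mathbb C^m$ by means of uniform weighted estimates. His method uses Fredholm theory on conifolds and Weinstein neighbourhoods, and his ambient space does not degenerate. Recent constructions in other degenerating Calabi–Yau manifolds, such as [PT], work with McLean's operator $d+d^*$ and estimate its inverse.

**What is new.** The proof below uses none of (1)–(4).

- Proposition 2 is a perturbation result whose constants depend only on local geometry. It needs no eigenvalue bound, Sobolev constant, weighted space or Weinstein neighbourhood. With a one-variable Hardy inequality to bound the initial error, it replaces (1) and (2).
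- Interior regularity on a single ball replaces (3).
- Integration along the rays of the cones replaces (4).

The linearization used here, and the exactness of the deformation equations, are due to McLean [Mc]. The periods of our two primitives are Hitchin's coordinates on the SL moduli space [H]. The idea of combining a global $L^2$ bound with local elliptic estimates comes from Joyce's $G_2$ construction [J1, §11.6].

**What is assumed.** From [C2] we take only definitions, and from [J2] nothing. The theorem concerns the ambient family of [C1], so we recall that construction in §2.3. Otherwise we use textbook facts:

- Hodge theory and Bochner's formula on closed manifolds.
- Interior $L^p$ and Schauder estimates, and regularity, for first-order systems with injective symbol.
- On a fixed compact manifold with boundary, a $C^\infty$-bounded family of exact forms has a $C^\infty$-bounded family of primitives. This follows from Hodge theory with boundary [S].

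## 2. The theorem

### 2.1 Hypotheses

On a cone with radius $r$, write $S=\mathcal O(h)$ if $|\nabla^kS|\le C_k\,h\,r^{-k}$ for all $k\ge0$.

For $i=1,\dots,n$, let $V_i=\Gamma_i\times(0,\infty)$ be a Calabi–Yau cone of complex dimension 3. Let $C_i=\Sigma_i\times(0,\infty)$ be an SL cone in $V_i$. The links are compact, and $\Sigma_i$ may be disconnected. As in Chan's definitions, graphs of 1-forms over $C_i$ are taken in a fixed dilation-equivariant symplectic chart from $T^*C_i$ to $V_i$, defined near the zero section.

In the Darboux coordinates used for the gluing in [C1, C2], the hypotheses are the following.

- $M_0$ is a compact Calabi–Yau 3-fold with conical singularities $x_1,\dots,x_n$. Near $x_i$ its forms are $\omega_{V_i}$ and $\Omega_{V_i}+dp_i$, where $p_i=\mathcal O(r^{\nu+1})$ and $\nu>0$.
- $Y_i$ is an asymptotically conical Calabi–Yau 3-fold. Outside a compact set its forms are $\omega_{V_i}$ and $\Omega_{V_i}+dq_i$, where $q_i=\mathcal O(r^{\lambda_i+1})$ and $\lambda_i<-3$.
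- $N_0\subset M_0$ is a compact SL 3-fold, and $N_0\setminus\{x_1,\dots,x_n\}$ is smooth and connected. Near $x_i$ it is the graph of $da_i$ over $C_i$, where $a_i=\mathcal O(r^{\mu+1})$ and $1<\mu<\nu+1$.
- $L_i\subset Y_i$ is a smooth SL 3-fold. Outside a compact set it is the graph of $db_i$ over $C_i$, where $b_i=\mathcal O(r^{\kappa_i+1})$ and $\lambda_i+1<\kappa_i<-3/2$.

In [C2, §6] each $L_i$ is connected. We use only that it has no compact component.

### 2.2 Gluing

Chan shrinks $Y_i$ by a small factor $t$ and glues at radius $t^\alpha$, with $\alpha<1$ close to 1. Fix $\alpha\in(0,1)$ with

$$\alpha\nu>3(1-\alpha),\qquad \alpha(\mu-1)>\tfrac52(1-\alpha).\tag{1}$$

**We multiply all of Chan's lengths by $1/t$.** Thus $Y_i$ keeps its size, $M_0$ is dilated, and the gluing radius is $T=t^{\alpha-1}$. The dilation replaces $p_i$ and $a_i$ by

$$p_i^t=\mathcal O\big(r(tr)^\nu\big),\qquad a_i^t=\mathcal O\big(r^2(tr)^{\mu-1}\big).$$

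Fix a large $R\geq1$ and a small $E_0>0$, and put $E=E_0/t$. The glued manifold $M=M_t$ is the union of

- the *caps* $Y_i\setminus\{r>R\}$;
- the *necks* $\Gamma_i\times[R,E]$;
- the *core*, which is the dilated $M_0$ with the tips $\{r<E\}$ removed.

The Kähler forms of the pieces fit together to a symplectic form $\omega$. Let $\chi$ be a fixed smooth function of $r/T$, equal to $0$ for $r\le T$ and to $1$ for $r\ge2T$. On the necks define

$$\Omega=\Omega_{V_i}+d\big(\chi p_i^t+(1-\chi)q_i\big),\qquad N=\operatorname{graph}(du_i),\quad u_i=\chi a_i^t+(1-\chi)b_i .$$

On the caps and the core, use the given 3-forms and submanifolds. Then $\Omega$ is closed, and $N=N_t$ is a compact Lagrangian in $(M,\omega)$.

The pair $(\omega,\Omega)$ determines a metric $g$ by a smooth pointwise formula [C1, §3.1]. Wherever the pair is Calabi–Yau, $g$ is its Calabi–Yau metric.

### 2.3 The ambient Calabi–Yau structures

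We recall the construction of [C1, Theorems 3.8–3.10 and 5.2] in our units. Consider forms on $\mathbb R\times M$ that are independent of the coordinate $s\in\mathbb R$. Put

$$\varphi=ds\wedge\omega+\operatorname{Re}\Omega,\qquad \tau=\varphi-*\big(\tfrac12\omega^2-ds\wedge\operatorname{Im}\Omega\big),$$

using the metric of the $G_2$-form $\varphi$. The form $\tau$ vanishes wherever $(\omega,\Omega)$ is Calabi–Yau.

For small $t$, the construction gives a smooth torsion-free $G_2$-form $\tilde\varphi=\varphi+\xi$, where $\xi=d\eta$ and $\eta$ is independent of $s$. For some $C,\delta>0$ independent of $t$,

$$\|\xi\|_{C^0}+\|\xi\|_{L^2(M)}\le Ct^\delta,\tag{2}$$

$$d^*\xi=d^*\big(\tau+\tfrac13\langle\xi,\varphi\rangle\tau\big)+*\,dF(\xi).\tag{3}$$

Here $F$ is a universal smooth pointwise function of $\varphi$ and $\xi$ that vanishes to second order at $\xi=0$. In [C1] the left side of (3) is written $(dd^*+d^*d)\eta$. The exact term $dd^*\eta$ is zero because all the other terms are coexact.

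Let $\tilde g$ be the metric of $\tilde\varphi$. The length $c=|\partial_s|_{\tilde g}$ is constant, and the Calabi–Yau structure $(\tilde\omega,\tilde\Omega)$ on $M$ is read off pointwise from

$$\tilde\varphi=c^{-1}\tilde g(\partial_s,\cdot)\wedge\tilde\omega+\operatorname{Re}\tilde\Omega.\tag{4}$$

In particular $c\tilde\omega-\omega=\partial_s\lrcorner\,\xi=-d(\partial_s\lrcorner\,\eta)$ is exact.

Each primitive $\sigma$ of $c\tilde\omega-\omega$ defines a *Moser diffeomorphism* $\psi$. This is the time-one flow of the vector fields $W_y$ given by

$$W_y\lrcorner\,(\omega+y\,d\sigma)=-\sigma,\qquad 0\le y\le1.$$

Put $(\hat\omega,\hat\Omega)=\psi^*(\tilde\omega,\tilde\Omega)$. Then $c\hat\omega=\omega$, so $N$ is Lagrangian for this Calabi–Yau structure.

### 2.4 Statement

**Theorem 1 (Chan).** *Assume the hypotheses of §2.1, and let $t$ be sufficiently small. For any Moser diffeomorphism, $N$ is isotopic through Lagrangians to a compact nonsingular SL 3-fold $\hat N$ in $(M,\hat\omega,\hat\Omega)$, of phase $\zeta=\arg\int_N\hat\Omega$.*

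*Moreover, for some $\delta>0$ we have $\zeta=O(t^{5/2+\delta})$. For a suitable primitive $\sigma$, the isotopy is Hamiltonian and $\hat N$ is the graph of a normal field on $N$ of $C^1$ norm $O(t^{\delta/2})$.*

In Chan's units this normal field has length $O(t^{1+\delta/2})$.

The phase is the same as in [C2], whose proof of Theorem 9.1 begins by replacing $\hat\Omega$ with $e^{-i\zeta}\hat\Omega$. It is forced by the homology class of $N$.

## 3. The perturbation result

Let $(M,\omega,\Omega)$ be any compact Calabi–Yau $m$-fold. Let $\iota:N\to M$ be a Lagrangian immersion of a closed oriented manifold, and suppose $\iota^*\Omega=e^{i\theta}dV$ for a real function $\theta$.

We say that the geometry is *bounded by* $\Lambda=(\Lambda_k)_{k\geq0}$ if

- the injectivity radii of $M$ and $N$ are at least $1/\Lambda_0$;
- the $k$-th derivatives of the curvature of $M$ and of the second fundamental form of $N$ are bounded by $\Lambda_k$.

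This allows arbitrarily large volume and diameter, and arbitrarily small eigenvalues.

For a 1-form $v$ on $N$, let $X_v$ be the normal field with $\iota^*(X_v\lrcorner\,\omega)=v$. Put $\iota_v=\exp X_v:N\to M$.

**Proposition 2.** *There are $\varepsilon_0,C>0$, depending only on $m$ and $\Lambda$, with the following property. Suppose $w$ is a smooth 1-form on $N$ with $d{*w}=\sin\theta\,dV$, and*

$$\varepsilon:=\|w\|_{L^2}+\|\theta\|_{L^2}+\|\theta\|_{C^2}\le\varepsilon_0 .$$

*Then there is a smooth path of 1-forms $v_z$, $0\le z\le1$, with $v_0=0$ and $\|v_z\|_{C^1}\le C\varepsilon$, such that $\iota_{v_z}$ is an exact deformation through Lagrangian immersions and $\iota_{v_1}$ is special Lagrangian.*

Here *exact* means that every loop in $N$ sweeps out zero symplectic area over each interval $[0,z]$.

*Proof.* All constants depend only on $m$ and $\Lambda$.

**Step 1: primitives.** Put $H(y,x)=\iota_{yv}(x)$ for $0\le y\le1$. Define 1-forms $A(v)$ and $B(v)$ on $N$ by

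$$A(v)=\int_0^1\partial_y\lrcorner\,H^*\omega\;dy,\qquad *B(v)=-\int_0^1\partial_y\lrcorner\,H^*\operatorname{Im}\Omega\;dy .$$

Since $\omega$ and $\Omega$ are closed, the homotopy formula gives

$$\iota_v^*\omega=dA(v),\qquad \iota_v^*\operatorname{Im}\Omega=\sin\theta\,dV-d{*B(v)}.\tag{5}$$

For $v\in C^1$ these identities hold as distributions, by approximation.

By definition, $A(v)$ and $B(v)$ depend pointwise only on $jv=(v,\nabla v)$. By (5), **so do $dA(v)$ and $d^*B(v)$**.

In a unitary frame tangent to $N$ one has $\iota^*(X_v\lrcorner\,\Omega)=-ie^{i\theta}{*v}$. Hence the linearizations of $A$ and $B$ at $0$ are $v\mapsto v$ and $v\mapsto(\cos\theta)v$.

**Step 2: the equation.** Let $P$ be the $L^2$-orthogonal projection onto exact 1-forms. Then $dP=0$ and $d^*P=d^*$. Replacing $w$ by $Pw$, we may assume that $w$ is exact. Define

$$\mathcal F(v)=(1-P)A(v)+PB(v).$$

If $\mathcal F(v)=zw$, then $A(v)$ is exact and $PB(v)=zw$. So (5) gives

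$$\iota_v^*\omega=0,\qquad \iota_v^*\operatorname{Im}\Omega=(1-z)\sin\theta\,dV.\tag{6}$$

We solve $\mathcal F(v)=zw$ by showing that $\mathcal F$ is close to the identity.

**Step 3: contraction.** On 1-forms of class $C^{1,1/2}$ use the norm

$$\|v\|=\|v\|_{L^2}+\|dv\|_0+\|d^*v\|_0,\qquad\text{where }\ \|\cdot\|_0=\|\cdot\|_{L^2}+\|\cdot\|_{C^{0,1/2}} .$$

Bochner's formula, and the interior Schauder estimate on balls of a fixed radius, give

$$\|jv\|_0\le C\|v\|.\tag{7}$$

So the norm is complete. By elliptic regularity, every $L^2$ form of finite norm lies in $C^{1,1/2}$.

Put $A'(v)=A(v)-v$, $B'(v)=B(v)-v$ and $Q(v)=\mathcal F(v)-v$. Then

$$Q=(1-P)A'+PB',\qquad dQ=dA',\qquad d^*Q=d^*B'.\tag{8}$$

By Step 1, each of $A'(v)$, $B'(v)$, $dA'(v)$ and $d^*B'(v)$ has the form $G(x,jv)$, with $G$ smooth and $G(x,0)=0$. The maps $G$ are built from $\omega$, $\Omega$ and the normal exponential map. Their derivatives on $\{|jv|\le1\}$ are therefore bounded in terms of $\Lambda$. Their linearizations at $0$ are, respectively,

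$$0,\qquad(\cos\theta-1)v,\qquad0,\qquad d^*\big((\cos\theta-1)v\big).$$

So the fibre derivative $DG(\cdot,0)$ has $C^1$ norm at most $C\varepsilon$.

Let $\|v\|,\|v'\|\le\varrho$, with $\varrho$ small. We have

$$G(x,jv)-G(x,jv')=\Big(\int_0^1DG\big(x,\,jv'+y\,j(v-v')\big)\,dy\Big)\,j(v-v').$$

By (7), the integral has $C^{0,1/2}$ norm at most $C(\varepsilon+\varrho)$. Hence the left side has $\|\cdot\|_0$ norm at most $C(\varepsilon+\varrho)\|v-v'\|$.

In (8), the projections $P$ and $1-P$ affect only the $L^2$ part of $\|\cdot\|$, and on $L^2$ they have norm at most one. Therefore

$$\|Q(v)-Q(v')\|\le C(\varepsilon+\varrho)\|v-v'\|.$$

Also $Q(0)=0$ and $\|w\|\le C\varepsilon$. Fix $\varrho$, and then $\varepsilon_0$, so that this Lipschitz constant is at most $\frac12$ and $\|w\|<\varrho/2$. For each $z\in[0,1]$, the map $v\mapsto zw-Q(v)$ is then a contraction of the closed ball of radius $\varrho$. Its fixed point $v_z$ satisfies $\mathcal F(v_z)=zw$ and $\|v_z\|\le2z\|w\|$.

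**Step 4: conclusion.** The form $v_z$ solves the first-order system

$$dv+dA'(v)=0,\qquad d^*v+d^*B'(v)=z\,d^*w.$$

Its symbol is a small perturbation of that of $(d,d^*)$, so it is injective. The inverse function theorem for the smooth map $\mathcal F$, and elliptic regularity, show that $v_z(x)$ is smooth in $(z,x)$.

Since $v_z$ is $C^1$-small, $\iota_{v_z}$ is an immersion. By (6) it is Lagrangian, and for $z=1$ it is special Lagrangian.

Finally, let $\gamma$ be a loop in $N$. By Stokes' theorem, the area swept out by $\gamma$ along the path from $0$ to $v_z$ equals the area swept out along the straight segment $y\mapsto yv_z$. That area is $\int_\gamma A(v_z)$, which vanishes because $A(v_z)$ is exact. ∎

## 4. The size of the error

We return to the setting of §2. All constants are now independent of $t$, and $t$ is small.

Let $\rho$ equal $R$ on the caps, $r$ on the necks and $E$ on the core. On $M$ and on $N$, write $S=\mathcal O(h)$ if $|\nabla^kS|\le C_k\,h\,\rho^{-k}$ for all $k$.

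**Uniform charts.** The caps and the rescaled core do not depend on $t$. An annulus $\{r_0\le r\le2r_0\}$ in a neck, rescaled by $1/r_0$, is a fixed annulus in $V_i$. On it, $\Omega-\Omega_{V_i}$ and the rescaled $u_i$ are bounded in every $C^k$ and small in $C^2$.

So there is a constant $c_0>0$ with the following property. After rescaling to unit size, each ball $B(x,c_0\rho(x))$ has coordinates in which $g^{\pm1}$, $\omega$ and $\Omega$ are uniformly bounded in every $C^k$. If $x\in N$, then $N$ is a graph in this ball, with the same bounds. We call this ball the *unit chart* at $x$. Forms are always rescaled so that their pointwise norms are unchanged.

**The gluing error.** We use (1), $\lambda_i<-3$ and $\kappa_i<-3/2$. They allow us to decrease the exponent $\delta>0$ in (2) so that

$$t^{\alpha\nu},\ T^{\lambda_i}\le t^\delta T^{-3},\qquad t^{\alpha(\mu-1)},\ T^{\kappa_i-1}\le t^\delta T^{-5/2}.$$

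On the region $U=\{T/2\le r\le4T\}$ this gives

$$\Omega-\Omega_{V_i}=\mathcal O(t^\delta\rho^{-3}),\qquad r^{-2}u_i=\mathcal O(t^\delta\rho^{-5/2}).\tag{9}$$

Outside $U$, the pair $(\omega,\Omega)$ is Calabi–Yau and $N$ is special Lagrangian. On $U$ we compare with $C_i\subset V_i$, using (9). We obtain

$$\tau=\mathcal O(t^\delta\rho^{-3}),\qquad \operatorname{Im}\Omega|_N=\mathcal O(t^\delta\rho^{-5/2}).\tag{10}$$

The next two lemmas show that the second estimate also holds for $\hat\Omega$.

**Lemma 3.** *The quantities $c-1$, $c\tilde\omega-\omega$ and $\tilde\Omega-\Omega$ are $\mathcal O(t^\delta\rho^{-3})$.*

*Proof.* Fix $x\in M$ and put $e=t^\delta\rho(x)^{-3}$. Work in the unit chart at $x$, times a unit interval in the rescaled $s$-direction. Since $\dim M=6$, (2) and (10) become

$$\|\xi\|_{L^2}\le Ce,\qquad\|\xi\|_{C^0}\le Ct^\delta,\qquad\|\tau\|_{C^k}\le C_ke.$$

Equation (3) is scale invariant. Expanding it and using $d\xi=0$, we get

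$$(d+d^*)\xi=G_1(\cdot,\xi)\nabla\xi+G_0(\cdot,\xi)\,\xi+d^*\tau.\tag{11}$$

Here $G_0$ and $G_1$ are smooth with uniformly bounded derivatives, and $|G_1|\le C(|\tau|+|\xi|)\le Ct^\delta$.

Apply the $L^p$ estimate for $d+d^*$ to $\phi\xi$, where $\phi$ is a cutoff function. For small $t$ the $G_1$ term is absorbed on the left, which leaves

$$\|\phi\xi\|_{W^{1,p}}\le C\big(\|\xi\|_{L^p(\operatorname{supp}\phi)}+e\big).$$

Use this with $p=2,\frac{14}5,\frac{14}3,14$ on successively smaller balls, each time followed by the Sobolev embedding in dimension 7. The result is $\|\xi\|_{C^{0,1/2}}\le Ce$.

Now (11) is a linear elliptic system for $\xi$ whose coefficients are bounded in $C^{0,1/2}$. Schauder estimates and induction give $\|\xi\|_{C^k}\le C_ke$ on a smaller ball. Thus $\xi=\mathcal O(t^\delta\rho^{-3})$.

By (4), the triple $(c,\tilde\omega,\tilde\Omega)$ is a smooth pointwise function of $\tilde\varphi$. Outside $U$ this function sends $\varphi$ to $(1,\omega,\Omega)$, which proves the lemma there. On $U$, compare $\tilde\varphi$ with the $G_2$-form of the cone instead, and use (9). ∎

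**Lemma 4.** *The primitive $\sigma$ can be chosen so that $\hat\Omega-\Omega=\mathcal O(t^\delta\rho^{-3})$.*

*Proof.* The form $\beta=c\tilde\omega-\omega$ is exact and is $\mathcal O(t^\delta\rho^{-3})$. We first construct a primitive $\sigma=\mathcal O(t^\delta\rho^{-2})$.

Enlarge the caps out to $r=2R$, and the core in to $r=E/2$. Up to scale these are fixed compact manifolds with boundary. So on each of them $\beta$ has a primitive that is $\mathcal O(t^\delta\rho^{-2})$. Let $\sigma_0$ be the one on the core.

On a neck, with projection $\pi$ to $\Gamma_i\times\{E\}$, a primitive is

$$\pi^*\sigma_0-\int_r^E\partial_r\lrcorner\,\beta\;dr'.$$

Measured in the fixed metric of $\Gamma_i$, the first term is $O(t^\delta E^{-1})$ and the integrand is $O(t^\delta r'^{-2})$. So this primitive is $O(t^\delta r^{-1})$ in that metric, and $O(t^\delta r^{-2})$ in the cone metric. Its derivatives along $\Gamma_i$ and $r\partial_r$ are bounded in the same way.

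The link of a Ricci-flat cone has positive Ricci curvature, so $H^1(\Gamma_i;\mathbb R)=0$. On each overlap, $\{R\le r\le2R\}$ or $\{E/2\le r\le E\}$, the two primitives therefore differ by some $df$ with $f=\mathcal O(t^\delta\rho^{-1})$. We interpolate between them by adding $d(\phi f)$, where $\phi$ is a radial cutoff. This gives $\sigma$.

In the unit chart at $x$, the Moser fields $W_y$ now have $C^k$ norm at most $C_kt^\delta\rho(x)^{-3}$. By the usual estimates for flows, the same bound holds for $\psi-\mathrm{id}$ on a smaller ball. By Lemma 3, $\tilde\Omega$ is bounded in every $C^k$ in this chart. Hence $\psi^*\tilde\Omega-\tilde\Omega=\mathcal O(t^\delta\rho^{-3})$, and Lemma 3 finishes the proof. ∎

The only global inequality we need on $N$ is Hardy's.

**Lemma 5.** *For every $f\in C^\infty(N)$ there is a constant $\bar f$ with*

$$\|(f-\bar f)/\rho\|_{L^2}\le C\|df\|_{L^2}.$$

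*In particular, $N$ is connected.*

*Proof.* Divide $N$ into caps, necks $\Sigma_i\times[R,E]$ and a core. On the necks, $\rho$ is comparable to $r$ and the metric is uniformly equivalent to $dr^2+r^2g_{\Sigma_i}$. Integrals over $\Sigma_i$ below use the fixed metric $g_{\Sigma_i}$.

Up to scale, the core is a fixed compact manifold. It is connected because $N_0\setminus\{x_1,\dots,x_n\}$ is. Subtract from $f$ its mean over the core. The Poincaré and trace inequalities, rescaled, give

$$E^{-2}\int_{\rm core}f^2+\sum_iE\int_{\Sigma_i}f(\cdot,E)^2\le C\int_{\rm core}|df|^2.$$

On a neck, integrate the inequality $\partial_r(rf^2)\ge\frac12f^2-2r^2(\partial_rf)^2$. This gives

$$R\int_{\Sigma_i}f(\cdot,R)^2+\frac12\int_{\Sigma_i}\!\int_R^Ef^2\,dr\;\le\;E\int_{\Sigma_i}f(\cdot,E)^2+2\int_{\Sigma_i}\!\int_R^E(\partial_rf)^2r^2\,dr.$$

The second term on the left is comparable to the integral of $f^2/\rho^2$ over the neck.

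Each cap is a fixed compact manifold, and each of its components has nonempty boundary. So

$$\int_{\rm cap}f^2\le C\Big(\int_{\rm cap}|df|^2+\int_{\Sigma_i}f(\cdot,R)^2\Big).$$

The three inequalities together prove the lemma. ∎

## 5. Proof of Theorem 1

First take $\sigma$ from Lemma 4. By Lemmas 3 and 4, the metric $\hat g$ of $(\hat\omega,\hat\Omega)$ satisfies $\hat g-g=\mathcal O(t^\delta\rho^{-3})$. So the uniform charts and Lemma 5 remain valid for $\hat g$, which we use from now on. Since $\rho\ge1$, the geometry of $N\subset(M,\hat g)$ is bounded by some $\Lambda$ independent of $t$.

**The phase.** By (10) and Lemma 4, we can orient $N$ so that

$$\hat\Omega|_N=e^{i\theta_0}dV,\qquad\theta_0=\mathcal O(t^\delta\rho^{-5/2}).$$

The volume of $N$ is comparable to $t^{-3}$, and $\int_N\rho^{-5/2}\le Ct^{-1/2}$. Hence $\zeta=\arg\int_Ne^{i\theta_0}dV=O(t^{5/2+\delta})$.

Since $\rho\le E_0/t$, the function $\theta=\theta_0-\zeta$ is also $\mathcal O(t^\delta\rho^{-5/2})$. It satisfies

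$$\int_N\sin\theta\,dV=0,\qquad\|\theta\|_{C^2}\le Ct^\delta,\qquad\|\rho\theta\|_{L^2}^2\le Ct^{2\delta}\int_N\rho^{-3}\le Ct^{2\delta}|\log t|.$$

**The primitive.** Since $N$ is connected, we can solve $d{*df}=\sin\theta\,dV$. By Lemma 5,

$$\|df\|_{L^2}^2=-\int_N(f-\bar f)\sin\theta\,dV\le C\|df\|_{L^2}\|\rho\theta\|_{L^2}.$$

Thus $w=df$ satisfies

$$\|w\|_{L^2}+\|\theta\|_{L^2}+\|\theta\|_{C^2}\le Ct^\delta|\log t|^{1/2}\le Ct^{\delta/2}.$$

**The deformation.** For small $t$, Proposition 2 applies to $N$ in $(M,\hat\omega,e^{-i\zeta}\hat\Omega)$. It gives an exact Lagrangian deformation from $N$ to a smooth SL 3-fold $\hat N$, through normal graphs of $C^1$ norm $O(t^{\delta/2})$.

The uniform charts give $N$ a tubular neighbourhood whose radius is independent of $t$. So all these graphs are embedded. An exact isotopy of compact embedded Lagrangians is Hamiltonian: its velocity is given by exact 1-forms on the moving Lagrangian, and their primitives extend to functions on $M$. If the original data are only immersed, the same proof gives an immersed $\hat N$.

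**Other Moser diffeomorphisms.** Let $\sigma'$ be any other primitive, for example the coclosed one used in [C2]. Let $\psi_z$ be the Moser diffeomorphism of $(1-z)\sigma+z\sigma'$. The maps $\psi_z^{-1}\circ\psi_0$ preserve $\omega$ and start at the identity. They carry $\hat N$ through Lagrangians to an SL 3-fold of phase $\zeta$ for $\psi_1^*(\tilde\omega,\tilde\Omega)$. This isotopy is also Hamiltonian when $H^1(M;\mathbb R)=0$, as in [C2]. ∎
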